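\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hd}{\dot H^1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[NLS with inverse-square potential]{Global dynamics below the ground state for the energy-critical NLS with inverse-square potential in the full Hardy range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy-critical nonlinear Schr\"odinger equation with the potential $a|x|^{-2}$, for all dimensions $d\ge3$ and all couplings $a>-(d-2)^2/4$, with no symmetry assumption. We show that every finite-energy solution of the defocusing equation scatters, and that solutions of the focusing equation scatter below the ground state. This proves the threshold conjecture of Killip, Miao, Visan, Zhang and Zheng on the whole range of couplings for which the energy space is $\dot H^1$. Earlier results required $d\le6$ and a coupling bounded away from the Hardy constant.
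\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the energy-critical nonlinear Schr\"odinger equation in dimensions $d\ge3$:
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu=Hu+\mu F(u),\qquad F(u)=|u|^pu,\quad p=\frac4{d-2},\\
u|_{t=0}=u_0\in\Hd(\R^d).
\end{cases}
\end{equation}
Here $H$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$. The equation is \emph{defocusing} for $\mu=1$ and \emph{focusing} for $\mu=-1$. We always assume that $a>-(\frac{d-2}2)^2$. By Hardy's inequality, this is exactly the range in which the quadratic form of $H$ is equivalent to the square of the $\Hd$-norm.

For $a=0$, all defocusing solutions scatter \cite{CKSTT,RV,V}. Focusing solutions below the ground state scatter as well. Kenig and Merle \cite{KM} proved this for radial data and $d\le5$. General data were treated by Killip and Visan \cite{KV} for $d\ge5$, by Dodson \cite{D} for $d=4$, and recently by Su and Zhao \cite{SZ} for $d=3$ (see also \cite{CH}).

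For $a\ne0$, Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} developed a local theory under the restriction
\begin{equation}\label{old}
3\le d\le6,\qquad a>-\big(\tfrac{d-2}2\big)^2+\big(\tfrac{d-2}{d+2}\big)^2 .
\end{equation}
In this range they proved scattering for the defocusing equation with $d=3$. They also identified the expected focusing threshold and conjectured that solutions below it scatter. Still under \eqref{old}, Yang \cite{Y1,Y2} treated the focusing equation for $4\le d\le6$, and for radial data when $d=3$. Solutions at the threshold energy are studied in \cite{YZZ,MSYZ}. To our knowledge, no large data theory is available outside \eqref{old}. The bound on $a$ reflects a real obstruction: when it fails, the ground state is too singular at the origin to lie locally in $L^{2(d+2)/(d-2)}$, the space in which the usual theory is built.

Some notation is needed for the statement. Let $2^*=\frac{2d}{d-2}=p+2$, and set
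\[
Q(f)=\int|\nabla f|^2+\frac a{|x|^2}|f|^2\,dx,\qquad P(f)=\int|f|^{2^*}dx,\qquad E=\tfrac12Q+\tfrac\mu{2^*}P .
\]
We write $Q_0$ and $E_0$ for these functionals when $a=0$. The focusing threshold is expressed through
\[
\Theta_a=\Big(\inf_{f\neq0}Q(f)\big/\|f\|_{L^{2^*}}^2\Big)^{d/2}.
\]
For $a\le0$, the ground state $W_a$ is a static solution with $Q(W_a)=\Theta_a$ and $E(W_a)=\Theta_a/d$. For $a>0$ we have $\Theta_a=\Theta_0$. A global solution \emph{scatters} if there are $u_\pm\in\Hd$ such that $\|u(t)-e^{-itH}u_\pm\|_{\Hd}\to0$ as $t\to\pm\infty$.

\begin{theorem}\label{T}
Let $d\ge3$, $a>-(\frac{d-2}2)^2$ and $u_0\in\Hd$. Then \eqref{nls} has a unique maximal-lifespan solution $u\in C(I;\Hd)$, and its energy is conserved.
\begin{itemize}
\item[(i)] If $\mu=1$, then $u$ is global and scatters.
\item[(ii)] Let $\mu=-1$ and $E(u_0)<\Theta_a/d$. If $Q(u_0)<\Theta_a$, then $u$ is global and scatters. If $Q(u_0)>\Theta_a$ and $xu_0\in L^2$, then $I$ is bounded.
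\item[(iii)] Let $\mu=-1$ and $\sup_{t\in I}Q(u(t))<\Theta_a$. If $d=3$ and $a>-\frac1{12}$, assume also that $E(u_0)<\Theta_0/3$. Then $u$ is global and scatters.
\end{itemize}
\end{theorem}

The scattering statement in (ii) is the threshold conjecture. The main novelty is the removal of both restrictions in \eqref{old}. The focusing results for $d=3$ depend on the preprint \cite{SZ}; within \eqref{old}, it was anticipated in \cite{KMVZZ} that a theorem of that kind would yield (ii). We do not treat the endpoint $a=-(\frac{d-2}2)^2$, where the energy space no longer embeds in $L^{2^*}$.

We now outline the proof. It follows the concentration-compactness scheme of \cite{KM}, in the form used by Masaki, Murphy and Segata \cite{MMS} for the cubic equation with a potential. The idea we take from \cite{MMS} is a comparison of thresholds. A bubble that escapes to spatial infinity no longer feels the potential. If the threshold of the problem with potential lies below that of the free problem, then such a bubble belongs to the free scattering region, and so cannot be part of a minimal counterexample. The counterexample is therefore compact without a moving center, and a virial identity centered at the origin rules it out. The same principle underlies \cite{KMVZZ}. Here the comparison reads $\Theta_a\le\Theta_0$. Part (iii) also uses the size of the gap: for $d=3$ and $a\le-\frac1{12}$, it is so large that the kinetic bound alone puts an escaping bubble below the free ground state \emph{energy}.

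Outside \eqref{old}, two steps of this scheme have to be replaced. The first is the local theory, which normally places a full derivative on $F(u)$. We use only $s\ll1$ derivatives and spatial exponents close to $2^*$ and its dual. These are exotic Strichartz spaces in the sense of \cite{TV,KVclay}, and they are available for every $a$ thanks to the $L^\rho$ bounds for wave operators in \cite{MSZ}. Such spaces do not control the $\Hd$-norm. We recover continuity and scattering in $\Hd$ from an energy inequality and time reversal.

The second step is the nonlinear profile decomposition, which normally rests on a stability theorem in the energy norm. We remove a single bubble, as in Bourgain's induction \cite{B}, and use no stability theorem. Instead we show, by a uniqueness argument, that the error in the resulting superposition has zero weak limit in every frame. This is in the spirit of the weak continuity results of Bahouri and G\'erard \cite{BG}.

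The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{S2} recalls the ground states and compares the thresholds.
\item Section~\ref{S3} proves Theorem~\ref{T}, assuming the local theory (Proposition~\ref{local}) and a key convergence result (Proposition~\ref{key}).
\item Section~\ref{S4} establishes the local theory.
\item Section~\ref{S5} studies weak limits of solutions and proves a decoupling statement.
\item Section~\ref{S6} proves Proposition~\ref{key}.
\end{itemize}

\subsection{Notation and preliminaries}
We write $\|f\|_\rho$ for the $L^\rho$-norm, $\rho'$ for the dual exponent, and $\|f\|_{\dot W^{s,\rho}}=\||\nabla|^sf\|_\rho$. Implicit constants may depend on $d$ and $a$. The virial functional is $K=Q+\mu P$.

The group $e^{-itH}$ preserves $Q$, so it is uniformly bounded on $\dot H^{\pm1}$. A \emph{solution} is a function in $C(I;\Hd)$ that obeys Duhamel's formula, with the integral taken in $\dot H^{-1}$. A solution that is bounded in $\Hd$ is Lipschitz into $\dot H^{-1}$. The scaling $u^\lambda(t,x)=\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)$ preserves \eqref{nls}, $Q$ and $P$. We use the same notation for functions of $x$ alone.

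Fix $s>0$, small in terms of $d$ and $a$, and put
\[
\theta=\frac s{p+2},\qquad\tilde\theta=\Big(1+\frac p2\Big)\theta,\qquad\theta_1=(1+p-s)\theta,
\]
so that $\theta<\tilde\theta<\theta_1<s$. Define exponents by
\[
\frac d{m(\vartheta)}=\frac{d-2}2-2\vartheta,\qquad\frac d{r(\vartheta)}=\frac d{m(\vartheta)}+s,\qquad\frac db=\frac{d+2}2+s-2\theta_1,
\]
and abbreviate $m=m(\theta)$, $r=r(\theta)$. On a time interval we use the spaces
\[
Z=L_t^{1/\theta}L_x^{m},\qquad\tilde Z=L_t^{1/\tilde\theta}L_x^{m(\tilde\theta)},\qquad X=L_t^{1/\theta}\dot W_x^{s,r},\qquad Y=L_t^{1/\theta_1}\dot W_x^{s,b}.
\]
The norms of $Z$, $\tilde Z$ and $X$ are invariant under scaling and translation. Sobolev's inequality gives $X\subset Z$, and H\"older's inequality gives
\begin{equation}\label{interp}
\|u\|_Z\le\|u\|_{\tilde Z}^{\theta/\tilde\theta}\,\|u\|_{L_t^\infty L_x^{2^*}}^{1-\theta/\tilde\theta}.
\end{equation}

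\subsection{Results taken from the literature}
Besides the usual Strichartz estimates for $e^{it\Delta}$ \cite{KT}, we use four results.

\begin{theorem}[The free equation]\label{free}
Let $v$ solve \eqref{nls} with $a=0$ on an interval $I$. Assume one of the following:
\begin{itemize}
\item $\mu=1$ \cite{CKSTT,RV,V};
\item $\mu=-1$, $d\ge4$ and $\sup_IQ_0(v)<\Theta_0$ \cite{KV,D};
\item $\mu=-1$, $d=3$, $\sup_IQ_0(v)<\Theta_0$ and $E_0(v)<\Theta_0/3$ \cite{SZ}.
\end{itemize}
Then $v\in L^{2(d+2)/(d-2)}(I\times\R^d)$. By interpolation with $L_t^\infty L_x^{2^*}$, it follows that $v\in Z(I)$.
\end{theorem}

\begin{theorem}[The operator $H$]\label{op}
Let $\sigma=\max\big\{0,\frac{d-2}2-\sqrt{(\frac{d-2}2)^2+a}\big\}$, so that $\sigma<\frac{d-2}2$.
\begin{itemize}
\item There is a unitary operator $\Omega$ on $L^2$ such that $h(H)=\Omega\,h(-\Delta)\,\Omega^*$ for Borel functions $h$. Both $\Omega$ and $\Omega^*$ are bounded on $L^\rho$ if $\sigma<\frac d\rho<d-\sigma$ \cite{MSZ}.
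\item If $0<s<2$ and $s+\sigma<\frac d\rho<d-\sigma$, then $\|H^{s/2}f\|_\rho\sim\||\nabla|^sf\|_\rho$ \cite{KMVZZ2}.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-admissible Strichartz estimates \cite{F}]\label{foschi}
Let $1<q_j<\infty$, $2\le r_j<\infty$ and $\frac1{q_j}<d(\frac12-\frac1{r_j})$ for $j=1,2$. Suppose that
\[
\tfrac1{q_1}+\tfrac1{q_2}=\tfrac d2\big(1-\tfrac1{r_1}-\tfrac1{r_2}\big)<1,\qquad\tfrac{d-2}d<\tfrac{r_1}{r_2}<\tfrac d{d-2}.
\]
Then $G\mapsto\int_{-\infty}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau$ is bounded from $L_t^{q_2'}L_x^{r_2'}$ to $L_t^{q_1}L_x^{r_1}$.
\end{theorem}

\begin{lemma}[Extraction of a bubble \cite{G}]\label{bubble}
Let $f_n$ be bounded in $\Hd$, with $\inf_n\|f_n\|_{2^*}>0$. Then there are $\lambda_n>0$ and $x_n\in\R^d$ such that a subsequence of $\lambda_n^{(d-2)/2}f_n(x_n+\lambda_n\,\cdot)$ has a nonzero weak limit in $\Hd$.
\end{lemma}

\section{Ground states and coercivity}\label{S2}

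The sharp Sobolev inequality for $H$ is known; see \cite{T} and \cite[Section~7]{KMVZZ}.

\begin{proposition}[Comparison of thresholds]\label{thr}
Let $\beta=(1+\frac{4a}{(d-2)^2})^{1/2}$. If $a\ge0$, then $\Theta_a=\Theta_0$. If $a\le0$, then $\Theta_a=\beta^{d-1}\Theta_0$, and the infimum defining $\Theta_a$ is attained by
\[
W_a(x)=\big[d(d-2)\beta^2\big]^{\frac{d-2}4}\Big(\frac{|x|^{\beta-1}}{1+|x|^{2\beta}}\Big)^{\frac{d-2}2}.
\]
In particular, $\Theta_a\le\Theta_0$ for every $a$.
\end{proposition}

\begin{lemma}[Coercivity]\label{coer}
Let $Q(f)\le\bar Q$, where $\bar Q<\Theta_a$ if $\mu=-1$. Then
\[
E(f)\ge\tfrac1dQ(f)\qquad\text{and}\qquad K(f)\gtrsim_{\bar Q}Q(f).
\]
If $\mu=-1$ and $f$ is any function with $E(f)<\Theta_a/d$, then either $Q(f)\le dE(f)<\Theta_a$, or else $Q(f)>\Theta_a$ and $K(f)\le\frac2{d-2}(dE(f)-\Theta_a)<0$.
\end{lemma}

\begin{proof}
The case $\mu=1$ is immediate, so let $\mu=-1$. The definition of $\Theta_a$ gives $P\le(Q/\Theta_a)^{2/(d-2)}Q$. This yields the bound on $K$. It also shows that $E\ge(\frac12-\frac1{2^*})Q=\frac1dQ$ whenever $Q\le\Theta_a$. The last assertion follows from this and the identity $K=\frac2{d-2}(dE-Q)$.
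\end{proof}

\section{Global dynamics}\label{S3}

Here we prove Theorem~\ref{T}, postponing two propositions to later sections. The first collects the local theory.

Fix nonnegative $\chi,\varphi\in C_c^\infty$ with $\chi=1$ and $\varphi=|x|^2$ on $\{|x|\le1\}$. For $R>0$, let $\varphi_R=R^2\varphi(\cdot/R)$ and
\begin{gather*}
M_R(f)=\int\chi(x/R)|f|^2dx,\qquad\mathcal V_R(f)=2\Im\int\bar f\,\nabla\varphi_R\cdot\nabla f\,dx,\\
e_R(f)=\int_{|x|\ge R}|\nabla f|^2+|x|^{-2}|f|^2+|f|^{2^*}dx.
\end{gather*}
By Hardy's inequality, $M_R(f)+|\mathcal V_R(f)|\lesssim R^2\|f\|_{\Hd}^2$. By density, $M_R(f)=o(R^2)$ as $R\to\infty$ for each fixed $f\in\Hd$.

\begin{proposition}[Local theory]\label{local}
For each $u_0\in\Hd$ there is a unique maximal-lifespan solution $u$, defined on an open interval $(T_-,T_+)$. It conserves energy and lies in $Z(J)$ for every compact subinterval $J$. The time $T_+$ is bounded below on compact sets of data. Moreover:
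\begin{itemize}
\item[(i)] If $u\in L^\infty_t\Hd\cap Z$ on $[0,T_+)$, then $T_+=\infty$, $P(u(t))\to0$ as $t\to\infty$, and $u$ scatters forward in time.
\item[(ii)] For each $A>0$ there is $\eta_0>0$ with the following property. If $\|u(t)\|_{\Hd}\le A$ and $\|u(t)\|_{2^*}\le\eta_0$ on an interval $J$, then $\|u\|_{Z(J)}\le1$.
\item[(iii)] We have $\frac d{dt}\int\varphi_R|u|^2=\mathcal V_R(u)$, and
\[
\big|\tfrac d{dt}M_R(u)\big|+\big|\tfrac d{dt}\mathcal V_R(u)-8K(u)\big|\lesssim e_R(u).
\]
\end{itemize}
\end{proposition}

For the rest of the paper, fix positive numbers $\bar Q$ and $\bar E$. If $\mu=-1$, we require that
\begin{equation}\label{bar}
\bar Q<\Theta_a,\qquad\text{and}\qquad\bar E<\Theta_0/3\ \text{ if }d=3 .
\end{equation}
Let $\mathcal S$ be the set of solutions $u$, each defined on some interval $I_u$, such that $Q(u(t))\le\bar Q$ on $I_u$. Put
\[
L(e)=\sup\{\|u\|_{Z(I_u)}:u\in\mathcal S,\ E(u)\le e\}.
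\]
The scattering assertions of Theorem~\ref{T} reduce to the following bound.

\begin{theorem}[Space-time bounds]\label{bound}
We have $L(\bar E)<\infty$.
\end{theorem}

Suppose that this fails, and let $E_c=\inf\{e:L(e)=\infty\}\le\bar E$. Lemma~\ref{coer} and Proposition~\ref{local}(ii) show that $L(e)\le1$ for small $e$. Hence $E_c>0$.

\begin{proposition}[A compact non-scattering solution]\label{crit}
There is a solution $u\in\mathcal S$ on a forward-maximal interval $[0,T_+)$ with $E(u)=E_c$, and a continuous function $\lambda:[0,T_+)\to(0,\infty)$, such that $\{u(t)^{\lambda(t)}:0\le t<T_+\}$ is precompact in $\Hd$.
\end{proposition}

No translation parameter appears in this statement. It is a consequence of the next result.

\begin{proposition}[Key convergence result]\label{key}
Let $u_n\in\mathcal S$ be defined on $I_n\ni0$. Suppose that $\limsup E(u_n)\le E_c$ and
\[
\|u_n\|_{Z(I_n\cap(-\infty,0])}\ge2,\qquad\|u_n\|_{Z(I_n\cap[0,\infty))}\to\infty .
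\]
Then, along a subsequence, $u_n(0)^{\lambda_n}\to\phi$ in $\Hd$ for some $\lambda_n>0$. The solution $v$ with data $\phi$, restricted to $[0,T_+(v))$, belongs to $\mathcal S$, has energy $E_c$, and has infinite $Z$-norm.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{crit}, given Proposition~\ref{key}]
By the definition of $E_c$, there are $u_n\in\mathcal S$ with $\limsup E(u_n)\le E_c$ whose $Z$-norms tend to infinity. After time translations, they satisfy the hypotheses of Proposition~\ref{key}. Let $v$ be the resulting solution. Choose $t_0>0$ with $\|v\|_{Z([0,t_0])}=2$, and let $u=v(t_0+\cdot)$. For any $t_n\in[0,T_+(u))$, Proposition~\ref{key} applies to $v(t_0+t_n+\cdot)$. So a subsequence of $u(t_n)$ converges, after rescaling, to a nonzero limit.

Define $\lambda(t)$ by
\[
\int e^{-|x|^2/\lambda(t)^2}|\nabla u(t)|^2dx=\tfrac12\int|\nabla u(t)|^2dx .
\]
This rule is continuous on $\Hd\setminus\{0\}$ and compatible with scaling, so $\lambda$ has the required properties.
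\end{proof}

The rigidity argument is by now standard; compare \cite{KM,DM,KMVZZ}.

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $u$ be as in Proposition~\ref{crit}. Since $E_c>0$, the closure of the rescaled orbit does not contain $0$. By compactness and Lemma~\ref{coer}, there is $c>0$, and for each $\eps>0$ there is $C_\eps\ge1$, such that
\begin{equation}\label{tight}
K(u(t))\ge c,\qquad e_R(u(t))\le\eps,\qquad M_R(u(t))\ge c\lambda(t)^2\qquad\text{if }R\ge C_\eps\lambda(t).
\end{equation}

Suppose first that $T_+<\infty$. Compactness and Proposition~\ref{local} give $T_+-t\gtrsim\lambda(t)^2$. So $\lambda(t)\to0$ and $u(t)\wto0$ as $t\to T_+$. Hence $M_R(u(t))\to0$ for each $R$, and
\[
M_R(u(0))\lesssim\int_0^{T_+}e_R(u(t))\,dt .
\]
The right-hand side tends to zero as $R\to\infty$, by dominated convergence. Thus $u(0)=0$, which is false.

Therefore $T_+=\infty$. We claim that $\Lambda(T):=\max_{[0,T]}\lambda$ satisfies $\Lambda(T)^2=o(T)$. We may assume that $\Lambda(T)\to\infty$. Take $R=C_\eps\Lambda(T)$, and integrate $\frac d{dt}M_R$ up to a time at which the maximum is attained. By \eqref{tight},
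\[
c\Lambda(T)^2\le M_R(u(0))+C\eps T=o(\Lambda(T)^2)+C\eps T .
\]
Since $\eps$ is arbitrary, the claim follows.

Finally, fix $\eps$ so small that $\frac d{dt}\mathcal V_R(u)\ge c$ on $[0,T]$ for $R=C_\eps\Lambda(T)$. Then $cT\lesssim R^2=o(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Existence, uniqueness and conservation of energy are contained in Proposition~\ref{local}. Assume $u_0\ne0$. By Proposition~\ref{local}(i) and time reversal, scattering follows once we can apply Theorem~\ref{bound} with $\bar E=E(u_0)$ and $\bar Q=\sup_IQ(u)$.

In case (i) we have $\bar Q\le2E(u_0)$, and there is nothing more to check. In case (iii), condition \eqref{bar} is assumed, except when $d=3$ and $a\le-\frac1{12}$. In that case Proposition~\ref{thr} gives
\[
E(u_0)\le\tfrac12\bar Q<\tfrac12(1+4a)\Theta_0\le\tfrac13\Theta_0 .
\]

In case (ii), Lemma~\ref{coer} and continuity show that the sign of $Q(u(t))-\Theta_a$ is constant. If it is negative, then $\bar Q\le dE(u_0)<\Theta_a\le\Theta_0$, so \eqref{bar} holds. If it is positive, then $K(u(t))\le-c<0$ on $I$. When $xu_0\in L^2$, Proposition~\ref{local}(iii) then gives, for $t\in I$,
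\[
0\le\int\varphi_R|u(t)|^2\le C(1+|t|)-4ct^2+C\Big|t\int_0^te_R(u(\tau))\,d\tau\Big|,
\]
with $C$ independent of $R$. Letting $R\to\infty$, we see that $I$ is bounded.
\end{proof}

\section{Strichartz estimates and the local theory}\label{S4}

Everything in this section applies to the translates of $H$, with the same constants, and to $-\Delta$, which is the case $a=0$.

\begin{proposition}[Linear estimates]\label{lin}
For $f\in\Hd$, $t_0\in[-\infty,\infty]$ and any interval $J$,
\begin{gather}
\|e^{-itH}f\|_{X\cap\tilde Z}\lesssim\|f\|_{\Hd},\qquad\Big\|\int_{t_0}^te^{-i(t-\tau)H}G(\tau)\,d\tau\Big\|_{X\cap\tilde Z}\lesssim\|G\|_Y,\label{str}\\
\Big\|\int_Je^{-i(t-\tau)H}G(\tau)\,d\tau\Big\|_{\dot W^{s,b'}}\lesssim\operatorname{dist}(t,J)^{-(s-\theta_1)}\|G\|_{Y(J)},\label{tail}\\
\lim_{|t|\to\infty}\ \sup_{y\in\R^d}\big\|e^{-itH}[f(\cdot-y)]\big\|_{2^*}=0.\label{decay}
\end{gather}
The endpoint Strichartz estimates in $L_t^2L_x^{2^*}$ also hold for $H$.
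\end{proposition}

\begin{proof}
Let $\vartheta\in\{\theta,\tilde\theta\}$. As $s\to0$, the exponents $r(\vartheta)$ and $b'$ tend to $2^*$. Since $\sigma<\frac{d-2}2$, Theorem~\ref{op} therefore applies to $r(\vartheta)$, $b$, $b'$, $2^*$ and $(2^*)'$ when $s$ is small. We have
\[
H^{s/2}e^{-itH}=\Omega|\nabla|^se^{it\Delta}\Omega^*=\Omega e^{it\Delta}\Omega^*H^{s/2},\qquad\|\Omega^*f\|_{\Hd}^2=Q(f).
\]
So it suffices to prove \eqref{str}, \eqref{tail} and the endpoint estimates for $e^{it\Delta}$. In \eqref{str} we use the norms $L_t^{1/\vartheta}\dot W^{s,r(\vartheta)}$, which control those of $X$ and $\tilde Z$.

The homogeneous bound follows from the admissible Strichartz estimate with time exponent $1/\vartheta$ and Sobolev embedding. For the inhomogeneous bound, apply Theorem~\ref{foschi} with $\frac1{q_1}=\vartheta$, $r_1=r(\vartheta)$, $\frac1{q_2}=1-\theta_1$ and $r_2=b'$. The hypotheses hold because
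\begin{gather*}
d\big(\tfrac12-\tfrac1{r_1}\big)=1-s+2\vartheta>\vartheta,\qquad d\big(\tfrac12-\tfrac1{r_2}\big)=1+s-2\theta_1>1-\theta_1,\\
\tfrac d2\big(1-\tfrac1{r_1}-\tfrac1{r_2}\big)=1-\theta_1+\vartheta<1,
\end{gather*}
and $r_1/r_2$ is close to $1$. Time reversal handles $t<t_0$.

The $L^b\to L^{b'}$ norm of $e^{it\Delta}$ is $O(|t|^{-(1+s-2\theta_1)})$, so H\"older's inequality in time gives \eqref{tail}. Finally, Theorem~\ref{op} gives $\|e^{-itH}f\|_{2^*}\lesssim|t|^{-1}\|f\|_{(2^*)'}$. This proves \eqref{decay} for $f\in C_c^\infty$, and the general case follows by density.
\end{proof}

The next lemma is a variant of Visan's fractional chain rule for H\"older continuous functions \cite{V}. We prove it by Hedberg's method \cite{H}. Let $\kappa=\frac14\min\{1,p\}$. We may assume that $s<\kappa$.

\begin{lemma}\label{chain}
Let $\alpha\in\{p,p+1\}$. Let $G:\C\to\C$ be continuous, $C^1$ away from $0$, and satisfy $|G(z)|+|z||DG(z)|\lesssim|z|^\alpha$. Define $\ell$ by $\frac1\ell=\frac{\alpha-s}m+\frac s2$. Then
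\[
\||\nabla|^sG(f)\|_\ell\lesssim\|G(f)\|_{m/\alpha}^{1-s/\kappa}\big(\|f\|_m^{\alpha-\kappa}\|\nabla f\|_2^\kappa\big)^{s/\kappa}\lesssim\|f\|_m^{\alpha-s}\|\nabla f\|_2^s .
\]
\end{lemma}

\begin{proof}
The hypothesis implies that $|G(z)-G(w)|\lesssim|z-w|^\kappa(|z|+|w|)^{\alpha-\kappa}$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $g=\mathcal M|\nabla f|$. Then $|f(x+h)-f(x)|\lesssim|h|(g(x)+g(x+h))$ almost everywhere.

It follows that the mean of $|G(f(x+h))-G(f(x))|$ over $|h|<R$ is $O(\min\{A(x),R^\kappa B(x)\})$, where $A=\mathcal M(G(f))$ and
\[
B=\mathcal M(g^\kappa|f|^{\alpha-\kappa})+g^\kappa\mathcal M(|f|^{\alpha-\kappa})+|f|^{\alpha-\kappa}\mathcal M(g^\kappa)+g^\kappa|f|^{\alpha-\kappa}.
\]
Splitting the integral dyadically, we get
\[
\big||\nabla|^sG(f)(x)\big|\lesssim\int\frac{|G(f(x+h))-G(f(x))|}{|h|^{d+s}}\,dh\lesssim A(x)^{1-s/\kappa}B(x)^{s/\kappa}.
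\]
Since $m>2^*$, we have $m/\alpha>1$ and $\frac1{\ell_1}:=\frac{\alpha-\kappa}m+\frac\kappa2<\frac{d+2}{2d}+\frac\kappa d<1$. Thus
\[
\|A\|_{m/\alpha}\lesssim\|G(f)\|_{m/\alpha},\qquad\|B\|_{\ell_1}\lesssim\|f\|_m^{\alpha-\kappa}\|\nabla f\|_2^\kappa .
\]
H\"older's inequality completes the proof.
\end{proof}

For $k\ge1$, let $F_k(z)=|z|^pz/(1+k^{-1}|z|^p)$, and let $F_\infty=F$.

\begin{lemma}[Nonlinear estimates]\label{nonl}
Let $u,w\in Z$ have $L_t^\infty\Hd$-norms at most $A$. Then, uniformly in $1\le k\le\infty$,
\begin{align}
\|F_k(u)\|_Y&\lesssim A^s\|u\|_Z^{p+1-s},\label{N1}\\
\|F_k(u)-F_k(w)\|_Y&\lesssim A^s(\|u\|_Z+\|w\|_Z)^{p-s}\|u-w\|_X.\label{N2}
\end{align}
Moreover, $\|F_k(u)-F(u)\|_Y\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
For $\alpha=p+1$, the exponent $\ell$ in Lemma~\ref{chain} equals $b$. Taking $G=F_k$ gives \eqref{N1}. Taking $G=F_k-F$ and using dominated convergence gives the last assertion.

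For \eqref{N2}, let $z=u-w$. Then $F_k(u)-F_k(w)$ is an average over $\tau\in[0,1]$ of terms $G(w+\tau z)z$ and $G(w+\tau z)\bar z$, where $G$ is a first derivative of $F_k$. Such $G$ satisfy the hypothesis of Lemma~\ref{chain} with $\alpha=p$, uniformly in $k$. For the corresponding $\ell$ we have $\frac1b=\frac1\ell+\frac1m=(\frac1\ell-\frac sd)+\frac1r$. The fractional Leibniz rule \cite{CW} and Sobolev embedding therefore give
\[
\|G(w+\tau z)z\|_{\dot W^{s,b}}\lesssim\|G(w+\tau z)\|_{\dot W^{s,\ell}}\|z\|_{\dot W^{s,r}}.
\]
Now apply Lemma~\ref{chain}, and then H\"older's inequality in time with $\theta_1=(p-s)\theta+\theta$.
\end{proof}

In particular, a solution on $J$ with $L_t^\infty\Hd$-norm at most $A$ and finite $Z$-norm obeys
\begin{equation}\label{up}
\|u\|_{X\cap\tilde Z(J)}\lesssim A+A^s\|u\|_{Z(J)}^{p+1-s}.
\end{equation}

\begin{lemma}[Uniqueness]\label{uniq}
Let $J$ be an interval with left endpoint $t_0\ge-\infty$, and let $\phi\in\Hd$. There is at most one weakly continuous $U\in L_t^\infty\Hd\cap Z(J)$ such that
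\begin{equation}\label{int}
U(t)=e^{-itH}\phi-i\mu\int_{t_0}^te^{-i(t-\tau)H}F(U(\tau))\,d\tau\qquad\text{for all }t\in J .
\end{equation}
\end{lemma}

\begin{proof}
The integral makes sense for $t_0=-\infty$ by \eqref{tail} and \eqref{N1}. Two such functions $U_1,U_2$ lie in $X(J)$ by \eqref{str}. Split $J$ into finitely many intervals on which both have small $Z$-norm. On the first of these, \eqref{str} and \eqref{N2} give $\|U_1-U_2\|_X\le\frac12\|U_1-U_2\|_X$. The other intervals are treated in turn.
\end{proof}

The following lemma lets us pass from the $Z$-norm to the potential energy at each time.

\begin{lemma}\label{pt}
For $A,\eps>0$ there is $\eta>0$ with the following property. Suppose that, on an interval $J$,
\[
\|z\|_{L_t^\infty\Hd}+\|\partial_tz\|_{L_t^\infty\dot H^{-1}}\le A,\qquad\|z\|_Z\le\eta .
\]
If $J$ is unbounded, or if $z$ vanishes at some time in $J$, then $\|z\|_{L_t^\infty L_x^{2^*}}\le\eps$.
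\end{lemma}

\begin{proof}
Otherwise there are such $z_n$ on $J_n$ with $\|z_n\|_Z\to0$ and $\|z_n(t_n)\|_{2^*}>\eps$. The hypotheses are invariant under scaling and translation. By Lemma~\ref{bubble} we may thus assume that $t_n=0$ and $\langle z_n(0),\psi\rangle\to2$ for some $\psi\in C_c^\infty$.

The functions $t\mapsto\langle z_n(t),\psi\rangle$ are uniformly Lipschitz. So there is $\delta>0$ such that they have modulus at least $1$ on $J_n\cap[-\delta,\delta]$ for large $n$. Each of the two alternatives then forces $J_n$ to contain $[0,\delta]$ or $[-\delta,0]$. This contradicts $\|z_n\|_Z\to0$.
\end{proof}

\begin{proposition}[Existence]\label{ex}
For each $A>0$ there are $A_1,\eta_1>0$ with the following property. Suppose that $\|u_0\|_{\Hd}\le A$ and $\|e^{-itH}u_0\|_{Z(J)}\le\eta\le\eta_1$ on an interval $J\ni0$. Then \eqref{nls} has a solution on $J$ that conserves energy and satisfies $\|u\|_{L_t^\infty\Hd}\le A_1$ and $\|u\|_Z\le2\eta$.
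\end{proposition}

\begin{proof}
By Lemma~\ref{uniq}, we may assume that $J$ is compact.

\smallskip\noindent\textbf{Step 1. The truncated equation.}
For $k<\infty$, the function $F_k$ is $C^1$ with bounded derivative, and $|F_k(z)|\lesssim_k|z|^{2^*/2}$. So $F_k$ maps $\Hd$ continuously into $\Hd\cap L^2$, and $\|\nabla F_k(f)\|_2\lesssim_k\|\nabla f\|_2$. Apply the contraction principle on a ball in $L_t^\infty\Hd$, with the $L_t^\infty L_x^2$ distance \cite{K}, and then Gronwall's inequality. This gives a global solution $u_k\in C_t\Hd$ of
\[
i\partial_tu_k=Hu_k+\mu F_k(u_k),\qquad u_k(0)=u_0 .
\]
Since $F_k(u_k)\in C_t\Hd$, the solution lies locally in $Z$, by \eqref{str} and Minkowski's inequality. For the same reason, we may differentiate
\[
E_k(u_k)=\tfrac12Q(u_k)+\mu\int G_k(u_k)\,dx,\qquad G_k(z)=\int_0^{|z|}F_k(\rho)\,d\rho,
\]
in time, and we find that it is conserved.

Since $0\le G_k(z)\le|z|^{2^*}$, there is $A_1\ge A$, depending only on $A$, such that
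\[
\|u_k(t)-e^{-itH}u_0\|_{2^*}\le1\quad\Longrightarrow\quad\|u_k(t)\|_{\Hd}\le A_1 .
\]
Suppose that $\|u_k\|_{L_t^\infty\Hd}\le2A_1$ and $\|u_k\|_Z\le3\eta$ on a subinterval containing $0$. If $\eta_1$ is small, then \eqref{str} and \eqref{N1} give $\|u_k-e^{-itH}u_0\|_Z\le\eta$ there. Lemma~\ref{pt} then verifies the hypothesis of the implication above. By a continuity argument, $\|u_k\|_{L_t^\infty\Hd}\le A_1$ and $\|u_k\|_Z\le2\eta$ on all of $J$.

\smallskip\noindent\textbf{Step 2. The limit.}
The $u_k$ are uniformly Lipschitz into $\dot H^{-1}$. Along a subsequence, $u_k(t)\wto u(t)$ for all $t\in J$, where $u$ is weakly continuous and obeys the same bounds. By Rellich's theorem, $F_k(u_k(t))\wto F(u(t))$ in $L^{(2^*)'}$. So $u$ satisfies Duhamel's formula. By \eqref{str} and \eqref{N2},
\[
\|u_k-u\|_X\le\tfrac12\|u_k-u\|_X+C\|F_k(u)-F(u)\|_Y .
\]
Thus $u_k\to u$ in $X$, and hence in $L_t^\infty L_x^{2^*}$ by Lemma~\ref{pt}. It follows that $u\in C_tL^{2^*}$ and $\int G_k(u_k(t))\to\frac1{2^*}P(u(t))$. Weak lower semicontinuity of $Q$ now gives $E(u(t))\le E(u_0)$.

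\smallskip\noindent\textbf{Step 3. Time reversal.}
Let $t_1\in J$. By Duhamel's formula, $\|e^{-i(t-t_1)H}u(t_1)\|_{Z(J)}\le3\eta$. After decreasing $\eta_1$ in terms of $A_1$, we may repeat Steps 1 and 2 with data $u(t_1)$ at time $t_1$. By Lemma~\ref{uniq} and its time reversal, the result is again $u$. Hence $E(u_0)\le E(u(t_1))$, and energy is conserved.

Consequently $Q(u(t))$ is continuous in $t$, and $Q(u_k(t))\to Q(u(t))$. Together with the weak statements of Step 2, this gives $u\in C(J;\Hd)$ and
\begin{equation}\label{strong}
u_k(t)\to u(t)\quad\text{in }\Hd\text{ for every }t\in J.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Local existence, with a time that is uniform on compact sets of data, follows from \eqref{str} and Proposition~\ref{ex}.

For uniqueness in $C_t\Hd$ we argue as in \cite[\S16]{CKSTT}. Let $u,w$ be solutions on $[0,T]$ with the same data, and let $z=u-w$. The endpoint Strichartz estimate gives $z\in S:=L_t^\infty L_x^2\cap L_t^2L_x^{2^*}$. We have $|F(u)-F(w)|\le V|z|$ with $V=C(|u|+|w|)^p\in C_tL^{d/2}$. Hence
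\[
\|z\|_S\lesssim\big(\|V\mathbf 1_{\{V>N\}}\|_{L_t^\infty L_x^{d/2}}+NT\big)\|z\|_S .
\]
Taking $N$ large and then $T$ small gives $z=0$. In particular, every solution is locally the one built in Proposition~\ref{ex}.

\smallskip\noindent\emph{Proof of (i).}
By \eqref{N1} we have $F(u)\in Y([0,T_+))$. So Duhamel's formula gives
\[
\|e^{-i(t-t_1)H}u(t_1)\|_{Z([t_1,T_+))}\to0\qquad\text{as }t_1\to T_+ .
\]
If $T_+$ were finite, Proposition~\ref{ex} would extend $u$ past $T_+$. Thus $T_+=\infty$. Lemma~\ref{pt} on $[t_1,\infty)$ gives $P(u(t))\to0$, so $Q(u(t))\to2E(u)$.

By \eqref{tail}, $e^{itH}u(t)$ is Cauchy in $\dot W^{s,b'}$ as $t\to\infty$. It therefore converges weakly in $\Hd$ to some $u_+$. To obtain strong convergence, it suffices to show that $2E(u)\le Q(u_+)$.

Fix a large $T_0$. For $T\ge T_0$, Proposition~\ref{ex} provides a solution $w_T$ on $[T_0,\infty)$ with $w_T(T)=e^{-iTH}u_+$ and with small $Z$-norm. We have
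\[
w_T(t)-u(t)=-i\mu\int_T^te^{-i(t-\tau)H}[F(w_T)-F(u)]\,d\tau-i\mu\int_T^\infty e^{-i(t-\tau)H}F(u)\,d\tau .
\]
By \eqref{str} and \eqref{N2},
\[
\|w_T-u\|_{X([T_0,\infty))}\lesssim\|F(u)\|_{Y([T,\infty))}\to0\qquad\text{as }T\to\infty .
\]
By Lemma~\ref{pt}, $w_T(T_0)\to u(T_0)$ in $L^{2^*}$, and hence weakly in $\Hd$. Using \eqref{decay}, we conclude that
\[
E(u)\le\liminf_{T\to\infty}E(w_T)=\lim_{T\to\infty}E(e^{-iTH}u_+)=\tfrac12Q(u_+).
\]

\smallskip\noindent\emph{Proof of (ii).}
If $\|u\|_{Z(J)}>1$, then the $Z$-norm equals $1$ on some compact subinterval. There \eqref{interp} and \eqref{up} give $1\lesssim_A\eta_0^{1-\theta/\tilde\theta}$. This fails for small $\eta_0$.

\smallskip\noindent\emph{Proof of (iii).}
For real $\psi\in C_c^\infty$, pairing the equation with $\psi u$ gives
\[
\frac d{dt}\int\psi|u|^2=2\Im\int\bar u\,\nabla\psi\cdot\nabla u .
\]
This proves the first identity and the bound for $M_R$.

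Next, suppose that $\psi$ vanishes near the origin, and let $u_k$ be as in Proposition~\ref{ex}. Away from the origin, $(i\partial_t+\Delta)u_k\in C_tH^1_{\rm loc}$. So mollification justifies the usual identity
\begin{multline*}
\frac d{dt}\,2\Im\int\bar u_k\nabla\psi\cdot\nabla u_k=\int4\Re\sum_{i,j}\psi_{ij}\,\partial_i\bar u_k\,\partial_ju_k+\Big(4a\frac{x\cdot\nabla\psi}{|x|^4}-\Delta^2\psi\Big)|u_k|^2\\
+2\mu\Delta\psi\,\big(\bar u_kF_k(u_k)-2G_k(u_k)\big)\,dx .
\end{multline*}
Integrate in time and let $k\to\infty$, using \eqref{strong}. The last term becomes $\frac{4\mu}d\Delta\psi\,|u|^{2^*}$.

Now take $\psi=(1-\chi(\cdot/\delta))\varphi_R$. Its derivatives of order $j$ are $O(|x|^{2-j})$, uniformly in $\delta$ and $R$. By Hardy's inequality and dominated convergence, we may let $\delta\to0$. On $\{|x|\le R\}$ the resulting integrand is the density of $8K(u)$. The remaining terms are $O(e_R(u))$.
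\end{proof}

\section{Weak limits and decoupling}\label{S5}

We call $\{y_n\}\subset\R^d$ a \emph{sequence of centers} if either $y_n\equiv0$ or $|y_n|\to\infty$. Given such a sequence, let $H_n=-\Delta+a|x+y_n|^{-2}$. Let $H_\infty=H$ in the first case and $H_\infty=-\Delta$ in the second. For $n\le\infty$, we write $Q_n$ and $E_n$ for the associated functionals, and $(\mathrm{NLS}_n)$ for equation \eqref{nls} with $H_n$ in place of $H$.

\begin{lemma}\label{conv}
Let $\{y_n\}$ be a sequence of centers.
\begin{itemize}
\item[(i)] If $f_n\wto f$ in $\Hd$, then
\[
Q_n(f_n)=Q_\infty(f)+Q_n(f_n-f)+o(1),\qquad P(f_n)=P(f)+P(f_n-f)+o(1).
\]
\item[(ii)] If $t_n\to t\in\R$, then $e^{-it_nH_n}\to e^{-itH_\infty}$ strongly, both on $\Hd$ and on $\dot H^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement about $P$ is the Brezis--Lieb lemma \cite{BL}. The rest is clear if $y_n\equiv0$, so let $|y_n|\to\infty$. By Hardy's inequality and density, $\||x+y_n|^{-1}f\|_2\to0$ for each $f\in\Hd$. This gives (i).

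For (ii) it suffices to consider $\psi\in C_c^\infty$. Duhamel's formula and the dual of Hardy's inequality give
\[
\|e^{-it_nH_n}\psi-e^{it_n\Delta}\psi\|_{\dot H^{-1}}\lesssim\int_{|\tau|\le|t_n|}\big\||x+y_n|^{-1}e^{i\tau\Delta}\psi\big\|_2\,d\tau\to0 .
\]
In particular, $e^{-it_nH_n}\psi\wto e^{it\Delta}\psi$ in $\Hd$. Since $Q_n(e^{-it_nH_n}\psi)=Q_n(\psi)\to Q_0(e^{it\Delta}\psi)$, part (i) shows that this convergence is strong.
\end{proof}

The next lemma says that the weak limit of a sequence of solutions is determined by the weak limit of their linear parts. This holds even when the initial time recedes to $-\infty$.

\begin{lemma}\label{weak}
Let $u_n$ solve $(\mathrm{NLS}_n)$ on $[\tau_n,0]$, with uniform bounds in $L_t^\infty\Hd\cap Z$. Suppose that $\tau_n\to t_0\in[-\infty,0]$ and
\[
\phi_n:=e^{i\tau_nH_n}u_n(\tau_n)\wto\phi\quad\text{in }\Hd .
\]
Then \eqref{int}, with $H_\infty$ in place of $H$, has a unique weakly continuous solution $U\in L_t^\infty\Hd\cap Z$ on $[t_0,0]\cap\R$. Moreover, $u_n(0)\wto U(0)$ and $\|U\|_Z\le\liminf\|u_n\|_Z$.
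\end{lemma}

\begin{proof}
Extend $u_n$ to be constant for $t\le\tau_n$. These functions are bounded in $\Hd$ and uniformly Lipschitz into $\dot H^{-1}$. So every subsequence has a further subsequence along which $u_n(t)\wto U(t)$ for all $t\le0$, with $U$ weakly continuous. Fatou's lemma bounds the $Z$-norm of $U$ on $(t_0,0]$.

For $\psi\in C_c^\infty$ and $t\in[\tau_n,0]$, we have
\[
\langle u_n(t),\psi\rangle=\langle\phi_n,e^{itH_n}\psi\rangle-i\mu\int_{\tau_n}^t\big\langle F(u_n(\tau)),e^{i(t-\tau)H_n}\psi\big\rangle\,d\tau .
\]
By Lemma~\ref{conv}(ii), the first term converges to $\langle\phi,e^{itH_\infty}\psi\rangle$. By Rellich's theorem, $F(u_n(\tau))\wto F(U(\tau))$ in $L^{(2^*)'}$. So Lemma~\ref{conv}(ii) also shows that the integrand converges boundedly for each $\tau$. By \eqref{tail} and \eqref{N1}, the times $\tau<t-T$ contribute $O(T^{-(s-\theta_1)})$, uniformly in $n$.

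Hence $U$ solves \eqref{int}. By Lemma~\ref{uniq}, $U$ does not depend on the subsequence.
\end{proof}

\begin{proposition}[Decoupling]\label{dec}
Let $u_n$ solve $(\mathrm{NLS}_n)$ on $[0,T_n]$, with uniform bounds in $L_t^\infty\Hd\cap Z$. Suppose that $u_n(0)\wto\phi$ and $T_n\to T_*\in[0,\infty]$. Let $v$ be the maximal-lifespan solution of $(\mathrm{NLS}_\infty)$ with data $\phi$, and let $J=[0,T_*]\cap\R$.
\begin{itemize}
\item[(i)] The solution $v$ is defined on $J$, and $\|v\|_{Z(J)}\le\liminf\|u_n\|_Z$. If $t_n\in[0,T_n]$ and $t_n\to t<\infty$, then $u_n(t_n)\wto v(t)$.
\item[(ii)] Let $w_n$ also solve $(\mathrm{NLS}_n)$ on $[0,T_n]$, with uniform bounds in $L_t^\infty\Hd\cap Z$ and with $w_n(0)=u_n(0)-\phi$. Then $\|u_n-v-w_n\|_{Z([0,T_n])}\to0$, and
\[
\sup_{t\in[0,T_n]}\big|Q_n(u_n(t))-Q_\infty(v(t))-Q_n(w_n(t))\big|\to0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{weak} to $u_n(t_n+\cdot)$. By Lemma~\ref{conv}(ii), the linear parts converge weakly to $e^{-itH_\infty}\phi$. We obtain a solution of Duhamel's formula on $[0,t]$, with data $\phi$, that lies in $L_t^\infty\Hd\cap Z$. By Lemma~\ref{uniq}, it agrees with $v$ as long as $v$ exists. By Proposition~\ref{local}(i), $v$ therefore exists beyond time $t$. The assertions follow.

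(ii) By (i), $v$ is defined on $[0,T_n]$ for large $n$, with uniform bounds in $L_t^\infty\Hd\cap Z$. If $T_*=\infty$, then $P(v(t))\to0$ as $t\to\infty$, by Proposition~\ref{local}(i). Let $z_n=u_n-v-w_n$. We claim that
\begin{equation}\label{claim}
\sup_{t\in[0,T_n]}\|z_n(t)\|_{2^*}\to0 .
\end{equation}
If not, then by Lemma~\ref{bubble} there are, along a subsequence, times $t_n\in[0,T_n]$ and maps $g_nf=\lambda_n^{(d-2)/2}f(x_n+\lambda_n\,\cdot)$ such that $g_nz_n(t_n)$ has a nonzero weak limit. Passing to a further subsequence, we are in one of two cases.

\smallskip\noindent\textbf{Case 1.} The sequences $t_n$, $x_n$ and $\log\lambda_n$ converge to finite limits. Then $z_n(t_n)$ itself has a nonzero weak limit. But if $t=\lim t_n$, part (i) gives $u_n(t_n)\wto v(t)$ and $w_n(t_n)\wto0$. This is a contradiction.

\smallskip\noindent\textbf{Case 2.} We have $t_n+|x_n|+|\log\lambda_n|\to\infty$. We first show that
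\begin{equation}\label{van}
g_nv(t_n)\wto0\qquad\text{and}\qquad g_ne^{-it_nH_n}\phi\wto0 .
\end{equation}
If $t_n\to\infty$, both sequences tend to zero in $L^{2^*}$, by the decay of $v$ and by \eqref{decay}. If $t_n$ converges, then $v(t_n)$ and $e^{-it_nH_n}\phi$ converge strongly in $\Hd$, by Lemma~\ref{conv}(ii), while $g_n\wto0$ as operators on $\Hd$. This proves \eqref{van}.

After changing $x_n$ by $O(\lambda_n)$, we may assume that $y_n'=(x_n+y_n)/\lambda_n$ is a sequence of centers. The functions
\[
g_nu_n(t_n+\lambda_n^2t)\qquad\text{and}\qquad g_nw_n(t_n+\lambda_n^2t)
\]
solve the equation associated with $y_n'$ on $[-t_n/\lambda_n^2,0]$, with uniform bounds in $L_t^\infty\Hd\cap Z$. Their linear parts, in the sense of Lemma~\ref{weak}, are $g_ne^{-it_nH_n}u_n(0)$ and $g_ne^{-it_nH_n}w_n(0)$. By \eqref{van}, these have the same weak limit along a subsequence. By Lemma~\ref{weak}, so do $g_nu_n(t_n)$ and $g_nw_n(t_n)$. Using \eqref{van} once more, we get $g_nz_n(t_n)\wto0$, a contradiction.

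\smallskip
This proves \eqref{claim}. By \eqref{up}, $z_n$ is bounded in $\tilde Z$. So \eqref{interp} gives $\|z_n\|_Z\to0$.

It remains to decouple $Q$. For any $t_n\in[0,T_n]$, we have
\[
P(u_n(t_n))=P(v(t_n))+P(w_n(t_n))+o(1).
\]
Indeed, if $t_n\to\infty$, this follows from \eqref{claim} and the decay of $v$. If $t_n$ converges, it follows from \eqref{claim}, the fact that $w_n(t_n)\wto0$, and Lemma~\ref{conv}(i). That lemma, applied at time $0$, also gives $E_n(u_n)=E_\infty(v)+E_n(w_n)+o(1)$. Since the three energies are conserved, subtracting the potential energies completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{S6}

\noindent\textbf{Step 1. Extraction of a bubble.}
In Steps 1--3 we replace the hypothesis on the backward norm by the assumption that $\inf_n\|u_n(0)\|_{2^*}>0$.

By Lemma~\ref{bubble}, after rescaling and passing to a subsequence, there is a sequence of centers $\{y_n\}$ such that $u_n(0,\cdot+y_n)\wto\phi\ne0$. We replace $u_n$ by $u_n(t,\cdot+y_n)$, which solves $(\mathrm{NLS}_n)$. Let $v$ solve $(\mathrm{NLS}_\infty)$ with data $\phi$, and let $w_n$ solve $(\mathrm{NLS}_n)$ with data $u_n(0)-\phi$.

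By Lemma~\ref{conv}(i), we have $Q_\infty(\phi)\le\bar Q$, and $Q_n(w_n(0))<\bar Q$ for large $n$. Moreover,
\begin{equation}\label{edec}
E_n(u_n)=E_\infty(v)+E_n(w_n)+o(1).
\end{equation}
In the focusing case $\bar Q<\Theta_a\le\Theta_0$. So Lemma~\ref{coer} applies to both $\phi$ and $w_n(0)$, whichever limit operator occurs. It follows that
\[
0<E_\infty(v)\le E_c,\qquad0\le E_n(w_n)\le E'\quad\text{for some }E'<E_c\text{ and all large }n .
\]
In particular $L(E')<\infty$. Also, by conservation of energy and Sobolev's inequality, $Q_\infty(v(t))\ge c>0$ for all $t$ in the lifespan of $v$.

\smallskip\noindent\textbf{Step 2. The bubble does not scatter.}
Fix $M>0$, and choose $T_n$ with $\|u_n\|_{Z([0,T_n])}=M$. Along a subsequence, $T_n\to T_*$. Let $J_M=[0,T_*]\cap\R$. By Proposition~\ref{dec}(i) and Lemma~\ref{conv}(i), $v$ exists on $J_M$ and satisfies $Q_\infty(v)\le\bar Q$ there.

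We claim that, for large $n$, the solution $w_n$ exists on $[0,T_n]$ and satisfies $Q_n(w_n)\le\bar Q$ there. As long as this bound holds, the $Z$-norm of $w_n$ is at most $L(E')$. By Proposition~\ref{local}(i), $w_n$ cannot cease to exist during that time. So if the claim fails, then along a subsequence there is a first time $T_n'<T_n$ with $Q_n(w_n(T_n'))=\bar Q$. Proposition~\ref{dec}(ii) on $[0,T_n']$ then gives
\[
Q_n(u_n(T_n'))\ge c+\bar Q-o(1),
\]
which contradicts $u_n\in\mathcal S$. This proves the claim.

We may now apply Proposition~\ref{dec}(ii) on $[0,T_n]$, and we obtain
\[
M\le\|v\|_{Z(J_M)}+L(E').
\]
Since $M$ is arbitrary, $v$ has infinite $Z$-norm on $[0,T_+(v))$, and the intervals $J_M$ exhaust this interval. Hence $Q_\infty(v)\le\bar Q$ on all of $[0,T_+(v))$.

\smallskip\noindent\textbf{Step 3. The bubble does not escape.}
Suppose that $|y_n|\to\infty$, so that $v$ solves the equation without potential. In the focusing case, Proposition~\ref{thr} and \eqref{bar} give
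\[
\sup_{[0,T_+(v))}Q_0(v)\le\bar Q<\Theta_a\le\Theta_0,\qquad\text{and}\qquad E_0(v)\le\bar E<\Theta_0/3\ \text{ if }d=3 .
\]
Thus Theorem~\ref{free} applies for either sign of $\mu$. It shows that $v$ has finite $Z$-norm on $[0,T_+(v))$, contrary to Step 2.

Therefore $y_n\equiv0$. Then $v\in\mathcal S$ has infinite $Z$-norm, so $E(v)\ge E_c$. By \eqref{edec}, $E(v)=E_c$ and $E(w_n)\to0$. Lemma~\ref{coer} now gives $u_n(0)\to\phi$ in $\Hd$. This is the desired conclusion.

\smallskip\noindent\textbf{Step 4. Completion of the proof.}
It remains to show that the hypotheses of Proposition~\ref{key} imply the assumption made in Step 1, at least for large $n$. Suppose instead that $\|u_n(0)\|_{2^*}\to0$ along a subsequence.

Let $\eta_0$ be the constant of Proposition~\ref{local}(ii) for the $\Hd$ bound that holds on $\mathcal S$. Since the backward $Z$-norm of $u_n$ is at least $2$, there is a last time $s_n<0$ with $\|u_n(s_n)\|_{2^*}=\eta_0$. We then have $\|u_n\|_{Z([s_n,0])}\le1$.

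Steps 1--3 apply to $u_n(s_n+\cdot)$. After rescaling, we obtain solutions $\tilde u_n$ whose data converge to that of a solution $v$ with energy $E_c$ and infinite forward $Z$-norm. If $[0,T_n]$ denotes the image of $[s_n,0]$, then
\[
\|\tilde u_n\|_{Z([0,T_n])}\le1\qquad\text{and}\qquad\|\tilde u_n(T_n)\|_{2^*}\to0 .
\]
Along a subsequence, $T_n\to T_*$. Apply Proposition~\ref{dec}(i). If $T_*=\infty$, then $\|v\|_{Z([0,\infty))}\le1$. If $T_*<\infty$, then $v(T_*)=0$, and so $E_c=0$. Both are impossible. This proves Proposition~\ref{key}, and with it Theorem~\ref{T}.\qed

\end{document}
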